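\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\mathbf e}
\newcommand{\F}{\mathbf F}
\newcommand{\ngl}{O(t^{-\infty})}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\res}{Res}

\title[Soliton resolution for the Degasperis--Procesi equation]{Soliton resolution for the Degasperis--Procesi equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior, uniformly for $x\ge0$, of smooth solutions of the Degasperis--Procesi equation on the half-line with positive momentum and Schwartz class initial and boundary values. Nothing is assumed about the spectral data or the sign of the boundary value. The solution is a sum of finitely many solitons and a remainder of order $t^{-1/2}$. We give asymptotic formulas in three regions which together cover the half-line.
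\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Since the work of Deift and Zhou \cite{DZ}, long-time asymptotics for integrable equations have mostly been obtained by deforming a Riemann--Hilbert (RH) problem. The resulting theorems often carry hypotheses on the spectral data and leave gaps between their sectors of validity. We remove both restrictions for the Degasperis--Procesi (DP) equation
\begin{equation}\label{DP}
u_t-u_{txx}+3u_x+4uu_x-3u_xu_{xx}-uu_{xxx}=0
\end{equation}
in the quarter plane $\Omega=\{x\ge0,\ t\ge0\}$. Our main result, Theorem \ref{main}, shows that
\[
\sup_{x\ge0}\Big|u(x,t)-\sum_{j=1}^NU_{\kappa_j}(x-v_jt-x_j)\Big|=O(t^{-1/2}),
\]
where the $U_{\kappa_j}$ are solitons. The rate is optimal unless the reflection coefficient $r$ vanishes identically. The theorem also describes the oscillations for $0\le x/t<3$, with error $O(t^{-1})$ when $x/t$ stays away from $3$, and the transition at $x/t=3$.

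Equation \eqref{DP} comes from \cite{DP}, its Lax pair from \cite{DHH}, and its inverse scattering theory from \cite{CIL,BS}. Lenells \cite{L} formulated a RH problem on the half-line. The closest earlier result is that of Boutet de Monvel, Lenells and Shepelsky \cite{BLS}. They treat the sector $0<c\le x/t<3$, with error $O(t^{-1+\varepsilon})$ on compact subsets. They assume in addition that $u(0,t)\le0$, that there are no solitons, and that $\sup|r|<1$. The last condition excludes total reflection at the edge of the continuous spectrum, which for Schr\"odinger operators is the generic case. On the whole line, soliton resolution in open sectors and Painlev\'e asymptotics are studied in \cite{ZWF,WZF}. For the Camassa--Holm equation see \cite{BS09,BIS}.

Four issues have to be addressed.
\begin{enumerate}
\item[$(a)$] The spectral problem is not self-adjoint. We show that positive momentum confines the Jost solution to a cone. This gives the global relation without any bound on $u$ as $t\to\infty$, and shows that the discrete spectrum is real and simple. Total positivity was used for the related cubic string in \cite{LS}.
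\item[$(b)$] The time equation is singular at $\lambda=0$, and for large $\lambda$ its growth depends on the sign of $u(0,t)$. For such $\lambda$ we normalize the eigenfunctions at the moving point $(0,t)$.
\item[$(c)$] Under total reflection, $\log(1-|r|^2)$ is unbounded. We use parametrices whose jumps are exact up to errors $\ngl$, so that polynomial bounds on them suffice. Near $x=3t$ we control the parametrix by a nonlinear Plancherel identity.
\item[$(d)$] The RH problem yields only an antiderivative of the solution. A conservation law justifies the differentiation.
\end{enumerate}

As in \cite{BLS}, we assume that the solution exists and that all three boundary values decay rapidly. We do not derive this from a well-posed subset of the data. Near $x=3t$ our leading term is a Fredholm determinant. We reduce it to Painlev\'e II for $x\ge3t-Ct^{1/3}$. We do not evaluate it in special functions in the thin layer further left, where collisionless shocks are expected \cite{DVZ,XYZ}.

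Section \ref{prel} constructs the spectral data and Section \ref{RH} the RH problem. Section \ref{sd} contains a steepest descent theorem. The main theorem is stated and proved in Section \ref{asy}, using two model problems from the appendices.

\section{Preliminaries}\label{prel}
Let $u$ be a smooth real solution of \eqref{DP} in $\Omega$. Put $m=u-u_{xx}+1$ and $g_j(t)=\partial_x^ju(0,t)$. Our only hypotheses are
\begin{equation}\label{H}
u\in C^1([0,\infty);\mathcal S(\R_+)),\qquad g_0,g_1,g_2\in\mathcal S(\R_+),\qquad m>0\text{ on }\partial\Omega .
\end{equation}
The first is how we read the Schwartz assumption of \cite{BLS}; it involves no uniformity as $t\to\infty$.

Since $m_t+um_x+3u_xm=0$, integration along characteristics gives $m>0$ in $\Omega$. Set
\[
q=m^{1/3},\qquad y=x-\int_x^\infty(q-1)\,dx' .
\]
Then $y_x=q$ and $y_t=-uq$, so $y(0,t)$ is bounded. A quantity is \emph{negligible}, written $\ngl$, if it is $O(t^{-n})$ for every $n$. The function $\mathfrak g=|g_0|+|g_1|+|g_2|+|g_0'|+|g_2'|$ is negligible.

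\subsection{Lax pair}
Equation \eqref{DP} is the compatibility condition of
\begin{equation}\label{lax}
\psi_{xxx}-\psi_x=\lambda m\psi,\qquad \psi_t=\lambda^{-1}(\psi_{xx}-\psi)-u\psi_x+u_x\psi .
\end{equation}
Write $\lambda=l^3-l$ and order the three roots by $\re l_1\le\re l_2\le\re l_3$. The hyperbola $3(\re l)^2-(\im l)^2=1$ lies over the rays $\pm\lambda\ge\lambda_*=2/(3\sqrt3)$. It cuts the $l$-plane into domains $H_1,H_2,H_3$, with $l_j\in\bar H_j$. We call $\psi$ an \emph{$l$-solution} if $e^{t/l}\psi$ solves \eqref{lax}. Its Cauchy data are $\bm\psi=(\psi,\psi_x,\psi_{xx})$, and we set $\e(l)=(1,l,l^2)$.

Define
\[
\langle\psi,\phi\rangle=\psi_{xx}\phi-\psi_x\phi_x+\psi\phi_{xx}-\psi\phi,\qquad \psi\wedge\phi=\psi\phi_x-\psi_x\phi .
\]
The following facts are checked by direct computation. The pairing of solutions of the $x$-equations for $\lambda$ and $-\lambda$ is independent of $x$. The wedge of two solutions for $\lambda$ is a solution for $-\lambda$. For $\{i,j,n\}=\{1,2,3\}$, the wedge of an $l_i$-solution and an $l_j$-solution is a $(-l_n)$-solution. Finally, $\langle\psi,\psi\wedge\phi\rangle=0$ and
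\begin{equation}\label{bac}
\psi\wedge(\phi_1\wedge\phi_2)=\langle\psi,\phi_2\rangle\phi_1-\langle\psi,\phi_1\rangle\phi_2 .
\end{equation}

For $|\im k|<\frac12$ we parametrize the roots by
\[
l=l(k)=ik-\sqrt{(1+k^2)/3},\qquad \hat l=l(-k),\qquad l_3=2\sqrt{(1+k^2)/3}.
\]
The map $k\mapsto l$ is injective, $\re l$ and $\re\hat l$ are negative, and $l=l_1$ for $\im k\ge0$. Real $k$ gives the left branch of the hyperbola. We have
\begin{gather}
l\hat l=\frac{1+4k^2}3,\qquad \dot l:=\frac{dl}{dk}=\frac{2i(l_3-\hat l)}{3l_3},\label{ldot}\\
(l-\hat l)y+\Big(\frac1l-\frac1{\hat l}\Big)t=it\varphi(k),\qquad \varphi(k)=2k\frac yt-\frac{6k}{1+4k^2}.\notag
\end{gather}
For $\im k>0$, the number $\re(1/l-1/\hat l)$ is positive in $\D=\{|k|<\frac12,\ \im k>0\}$ and negative outside $\bar\D$. We put $\vartheta=e^{t(1/\hat l-1/l)}$.

\subsection{Analytic eigenfunctions}
For $l\in\bar H_1$, the usual Volterra equation defines a solution $f(l)$ with $e^{-lx}\mathbf f\to\e(l)$ as $x\to\infty$. It is analytic in $H_1$ and smooth up to the boundary. It is an $l$-solution for $\lambda\neq0$, and $f(-1)=e^{-x}$.

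At $x=0$ the time equation reads $\bm\psi_t=(Z_0+Z_1(t))\bm\psi$. Here $Z_0\e(l_j)=\e(l_j)/l_j$, and $Z_1=O(\mathfrak g)$ for bounded $\lambda$. If $1/l$ has the smallest real part among the $1/l_j$, a Volterra equation from $t=\infty$ gives a unique $l$-solution $w(l)$ with $\mathbf w|_{x=0}=\e(l)+\ngl$. In particular, $w(\hat l)$ and $w(-l_3)$ are analytic for $k\in\D$ and smooth for $k\in\D\cup\R$.

For $\lambda\ne\pm\lambda_*$ write $\mathbf f(l_1)|_{x=0}=\sum_jc_j(t)\e(l_j)$. The first coordinate is
\[
c_1=A(l_1),\qquad A(l)=\frac{\langle f(l),e^{-lx}\rangle|_{x=0}}{3l^2-1},
\]
and $A$ is analytic in $H_1$.

\subsection{Positivity and the global relation}
Put $f_0=f$, $f_1=f-f_x$ and $f_2=f_{xx}-f_x$. Then, at $x=0$,
\begin{equation}\label{pair}
\langle e^{px},f\rangle=p(p-1)f_0+(p-1)f_1+f_2 .
\end{equation}

\begin{lemma}\label{cone}
Let $l=l_1\in H_1$. If $l$ is not real, then $\mathbf f(l)$ lies for all $(x,t)$ in a closed cone which contains no nonzero multiple of $\e(l_2)$ or $\e(l_3)$. Moreover $\im(\bar ff_x)\im l\ge0$ and $A(l)\ne0$. If $l<-1$, then $f_0,f_1,f_2$ and $A(l)$ are positive.
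\end{lemma}

\begin{proof}
With $\partial=-\partial_x$ we have
\[
\partial f_0=f_1-f_0,\qquad \partial f_1=f_2,\qquad \partial f_2=f_2-\lambda mf_0 .
\]
For $l<-1$ this system preserves positivity, and \eqref{pair} gives $A>0$.

Now let $\im l<0$, so that $\im\lambda<0$; the other case is conjugate. Put $f_3=-\lambda f_0$, $f_4=-\lambda f_1$ and $\omega_{ij}=\im(\bar f_if_j)$. Then
\begin{align*}
\partial\omega_{01}&=\omega_{02}-\omega_{01},&\partial\omega_{02}&=\omega_{12}+m|\im\lambda||f_0|^2,\\
\partial\omega_{12}&=\omega_{12}+m\omega_{13},&\partial\omega_{13}&=\omega_{23}-\omega_{13}+|\im\lambda||f_1|^2,\\
\partial\omega_{23}&=\omega_{24},&\partial\omega_{24}&=\omega_{24}+m|\lambda|^2\omega_{01}+|\im\lambda||f_2|^2 .
\end{align*}
So the cone on which these six forms are nonnegative is invariant as $x$ decreases.

On $\e(l_j)$, the forms $\omega_{01},\omega_{12},\omega_{23}$ have the sign of $-\im l_j$. The forms $\omega_{02},\omega_{24},\omega_{13}$ have the sign of $(2\re l_j+n)\im l_j$ with $n=-1,0,1$. Hence $\e(l_1)$ is interior to the cone. The vector $\e(l_2)$ is outside it because $\im l_2>0$, and $\e(l_3)$ is outside because $\im l_3<0<\re l_3$. Thus $\mathbf f$ stays in the cone, and $\omega_{01}\ge0$ is the stated inequality.

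The invariance persists if $m$ is continued by $1$ to $x<0$, where $f=\sum c_je^{l_jx}$. If $c_1$ vanished, the direction of $\mathbf f$ would tend to $\e(l_2)$ or $\e(l_3)$ as $x\to-\infty$.
\end{proof}

The next lemma is the global relation, in the sense of \cite{F}.

\begin{lemma}\label{GR}
Locally uniformly for $l_1\in\bar H_1$ with $\lambda\ne\pm\lambda_*$, the vector $c(t)$ is bounded and $c_1(t)=a(l_1)+\ngl$ for some function $a$. Moreover:
\begin{enumerate}
\item[$(a)$] $c_j=\ngl$ on the closure of the set where $\re(1/l_j)>\re(1/l_1)$;
\item[$(b)$] $a(l(k))\ne0$ for $k\in\D\setminus i\R$;
\item[$(c)$] there are $\kappa_*<\frac12$ and $T$ such that $|A(l(k))|\ge\frac12$ for $k\in i[\kappa_*,\frac12]$ and $t\ge T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c_j'=(1/l_j-1/l_1)c_j+O(\mathfrak g|c|)$, uniformly also near $\lambda=0$. Suppose first that $\lambda$ is not real and the numbers $\re(1/l_j)$ are distinct. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, $c(t)$ is asymptotic to a nonzero multiple of $e^{(1/l_j-1/l_1)t}$ times the $j$th unit vector, for some $j$. Lemma \ref{cone} forces $j=1$. This proves $(b)$ and shows that $c$ is bounded.

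Integrate the $j$th equation from $\infty$ if $\re(1/l_j)>\re(1/l_1)$, and from $T$ otherwise. All the exponential kernels have modulus at most $1$. For large $T$ it follows that $\sup_{t\ge T}|c|\le2|c(T)|$ in the maximum norm. Consequently, for $t'\ge t\ge T$, both $|c_1(t')-c_1(t)|$ and the components in $(a)$ are at most $C|c(T)|\int_t^\infty\mathfrak g$.

These bounds are locally uniform, so they extend by continuity from our dense set of $\lambda$. At $\lambda=0$, which corresponds to $k=i/2$, we have $c(T)=(1,0,0)$. This gives $(c)$.
\end{proof}

\subsection{Spectral data}
Write $a=a(l(k))$ and $a_3=a(-l_3)$. Lemma \ref{GR}$(a)$ gives $f(-l_3)=a_3w(-l_3)$, and this extends analytically across $k=0$. So $a_3\ne0$, and $a_3>0$ for $k\in\R\cup i(0,\frac12)$ by Lemma \ref{cone}. Comparing Cauchy data as $t\to\infty$, we find
\begin{equation}\label{wr}
f(l)\wedge w(\hat l)=(\hat l-l)\,a\,w(-l_3),\qquad k\in\D\cup\R .
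\end{equation}
For real $k\neq0$, Lemma \ref{GR}$(a)$ also shows that
\begin{equation}\label{scat}
f(l)=a\,w(l)+\alpha\vartheta\,w(\hat l)
\end{equation}
for a function $\alpha(k)$ which vanishes for $|k|\ge\frac12$. Define
\[
r(k)=-\frac{\bar\alpha}{a},\qquad \nu(k)=-\frac1{2\pi}\log(1-|r(k)|^2).
\]

\begin{proposition}\label{spec}
$(a)$ The function $r$ is smooth on $\R$ and supported in $[-\frac12,\frac12]$. It satisfies $r(-k)=\overline{r(k)}$, and $|r(k)|<1$ for $k\ne0$. There is $n_0\in\{0,1\}$ such that $(1-|r|^2)/k^{2n_0}$ is smooth and positive and $1/a=O(k^{n_0})$ as $k\to0$. If $n_0=1$, then $r(0)=-1$.

$(b)$ In $\D$, the function $a$ has finitely many zeros $i\kappa_j$, with $\kappa_*>\kappa_1>\dots>\kappa_N>0$, and they are simple. With $p_j=l(i\kappa_j)$ and $\hat p_j=l(-i\kappa_j)$, we have $f(p_j)=\alpha_j\vartheta w(\hat p_j)$ for a constant $\alpha_j$, and
\[
C_j:=\frac{a_3(i\kappa_j)\,(3p_j^2-1)}{\alpha_j\,a'(p_j)\,(3\hat p_j^2-1)}>0,
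\]
where $a'$ denotes the derivative with respect to $l$.
\end{proposition}

\begin{proof}
For real $k$ we have $w(l)\wedge w(\hat l)=(\hat l-l)w(-l_3)$ and $f(l)\wedge f(\hat l)=(\hat l-l)f(-l_3)$. Combining these with \eqref{scat} and its conjugate gives
\begin{equation}\label{scat2}
|a|^2-|\alpha|^2=a_3,\qquad \frac{a_3}a\,w(\hat l)=f(\hat l)+r\vartheta^{-1}f(l).
\end{equation}
Taking wedges in \eqref{scat} and using \eqref{wr}, we see that $k\alpha$ is smooth on $\R$ and $ka$ is smooth on $\D\cup\R$. Also $k(a+\alpha)\to0$ as $k\to0$, by \eqref{scat}.

If $\lim_{k\to0}ka\ne0$, then $r(0)=-1$, and $1-|r|^2=a_3/|a|^2$ has a double zero at $0$. Otherwise $a$ and $\alpha$ are smooth at $0$, and $|a(0)|^2\ge a_3(0)>0$. This proves $(a)$. In both cases zeros of $a$ cannot accumulate at $0$. By Lemma \ref{GR}, they are finite in number and lie on $i(0,\kappa_*)$.

Suppose $a=a_n(l-p)^n+\cdots$ near a zero $p=p_j$, with $a_n\neq0$. Levinson's construction gives an $l$-solution $\tilde w(l)$, analytic near $p$, whose Cauchy data at $x=0$ tend uniformly to $\e(l)$. Since $c$ is bounded,
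\[
f(l)=a\,\tilde w(l)+\alpha(l)\vartheta\,w(\hat l),\qquad \alpha(p)=\alpha_j\in\R\setminus\{0\}.
\]
Put $l=p+\vartheta(p)^{1/n}z$, and note that $\vartheta(p)$ decays exponentially. As $t\to\infty$,
\[
\frac{f_x}f\Big|_{x=0}\to p+\frac{(\hat p-p)\alpha_j}{a_nz^n+\alpha_j}.
\]
By Lemma \ref{cone}, the limit has nonnegative imaginary part for $\im z>0$. This forces $n=1$ and $a_1/\alpha_j<0$. Since $3p^2>1>3\hat p^2$, we get $C_j>0$.
\end{proof}

\section{A Riemann--Hilbert problem}\label{RH}
Fix a large $t$. Let $f^0(l)$ solve the $x$-equation with Cauchy data $\e(l)$ at $x=0$. Define $\psi$ on $H_1$, $H_3$ and $H_2$ by
\[
\psi(l_1)=f(l_1),\qquad\psi(l_3)=\frac{f^0(l_3)}{A(-l_3)},\qquad\psi(l_2)=\frac{\psi(-l_3)\wedge\psi(-l_1)}{l_3-l_1}.
\]
For $i,j\in\{1,3\}$ we have $\langle\psi(l_i),\psi(-l_j)\rangle=\delta_{ij}(3l_i^2-1)$. Hence \eqref{bac} gives
\begin{equation}\label{dual}
\psi(l_i)\wedge\psi(l_j)=(l_j-l_i)\psi(-l_n),\qquad\{i,j,n\}=\{1,2,3\}.
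\end{equation}
Also $\langle\psi(l_2),\psi(-l_1)\rangle=0$, so $\bm\psi(l_2)$ has no $\e(l_1)$ component at $x=0$.

For $k\in\D$ with $|k|<\kappa_*$, we replace two of these values by
\[
\psi(\hat l)=\frac{a_3}a\,w(\hat l),\qquad\psi(-l)=\frac{\psi(\hat l)\wedge\psi(l_3)}{l_3-\hat l}.
\]
By \eqref{wr}, the relations \eqref{dual} remain valid. Our unknown is the scalar function
\[
\mu(l)=\psi(l)e^{-ly}.
\]

To any function $\mu$ of $l$ we attach two row vectors,
\[
\bm\mu(k)=(\mu(\hat l),\mu(l)),\qquad\check{\bm\mu}(k)=\big((l_3-\hat l)\mu(-l),\ (l_3-l)\mu(-\hat l)\big).
\]
We say that $\mu$ \emph{has jump $J$} on a contour $\Sigma=-\Sigma$ in the $k$-plane if $\bm\mu_+=\bm\mu_-J$ and $\check{\bm\mu}_+=\check{\bm\mu}_-J$ there. The corresponding contour in the $l$-plane is $\pm l(\Sigma)$. Put
\[
V[\rho]=\begin{pmatrix}1&-\bar\rho\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\rho&1\end{pmatrix},\qquad v_j=\frac3{1-4\kappa_j^2},\qquad E_j=C_je^{-2\kappa_j(y-v_jt)}.
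\]

\begin{proposition}\label{RHP}
The function $\mu$ is meromorphic off the contour given by $\R\cup\{|k|=\kappa_*\}$, and bounded away from its poles. It has the following properties, uniformly for $x\ge0$.
\begin{enumerate}
\item[$(a)$] $\mu(0)=1$ and $\mu(-1)=e^{y-x}$.
\item[$(b)$] On $\R$ its jump is $V[re^{it\varphi}]+\ngl$. The error is uniform in $k$ and vanishes for $|k|<\kappa_*$. On $|k|=\kappa_*$ its jump is $I+\ngl$.
\item[$(c)$] Its only possible poles are simple ones at $\hat p_j$ and $-p_j$, and
\begin{equation}\label{resid}
\res_{\hat p_j}\mu=E_j\,\mu(p_j),\qquad\res_{-p_j}\mu=E_j\,\mu(-\hat p_j).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{cone} and \ref{GR}, all zeros of $A$ in $H_1$ lie in the modified region. At $\lambda=0$ the three values of $\psi$ are $e^{-x},1,e^x$, which gives $(a)$.

By \eqref{dual}, $\check{\bm\mu}$ arises from $\bm\mu$ by wedging the underlying solutions with $\psi(l_3)$, which is analytic in $k$. So it suffices to check the jumps and residues of $\bm\mu$. Proposition \ref{spec} gives the first relation in \eqref{resid}, and the second then follows from \eqref{ldot}.

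On $(-\kappa_*,\kappa_*)$ the jump is given by \eqref{scat2}. On $|k|=\kappa_*$, the two versions of $\psi(\hat l)$ have the same wedge with $f(l)$, so they differ by a multiple of $f(l)$. This multiple is negligible: the $\e(l)$ component of $\mathbf w(\hat l)$ is negligible, while $c_1\to a\ne0$. The accompanying factor $e^{2iky}$ is bounded because $y\ge y(0,t)$.

For real $|k|>\kappa_*$, the same reasoning gives
\[
\psi(\hat l)=f(\hat l)-(\bar c_2/c_1)f(l).
\]
For $|k|\le1$ we have $-\bar c_2/c_1=r\vartheta^{-1}+\ngl$ by \eqref{scat}. It remains to study large $\lambda$.

Let $\tilde c$ be the coordinates of $(q\psi,\psi_x,\psi_{xx}/q)$ in the basis $\e(l_j)$, and let $\mathcal L=\diag(l_1,l_2,l_3)$. As in \cite{BS,BLS}, the system \eqref{lax} becomes
\[
\tilde c_x=(q\mathcal L+\tilde V_1)\tilde c,\qquad\tilde c_t=(\mathcal L^{-1}-uq\mathcal L+\tilde V_2)\tilde c,
\]
where $\tilde V_1$ and $\tilde V_2$ represent, in this basis, the matrices
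\[
\begin{pmatrix}\frac{q_x}q&0&0\\0&0&0\\0&\frac1q-q&-\frac{q_x}q\end{pmatrix},\qquad
\begin{pmatrix}u_x+\frac{q_t}q&0&\frac{q^2-1}\lambda\\\frac{u+1}q-1&0&0\\\frac{u_x}{q^2}&\frac1q-1+uq&-u_x-\frac{q_t}q\end{pmatrix}.
\]
Both are bounded as $\lambda\to\infty$, and the diagonal of $\tilde V_1$ is $O(1/l)$.

At fixed $t$, an integration by parts in the Volterra equation gives $\tilde c=e^{ly}((1,0,0)+O(1/l))$ for $f(l)$. Hence
\[
A(l)e^{-ly(0,t)}\to\tfrac13(q^{-1}+1+q)|_{x=0}\ne0 .
\]
For $f^0(l_3)$, Gronwall's inequality gives $|\tilde c|\le C|e^{l_3(y-y(0,t))}|$. Therefore $\mu$ is bounded at infinity.

Finally let $k$ be real with $|k|\ge1$. Insert \eqref{pair}, applied to $f(-l_3)$, into the identity $\langle f(l),f(-l_3)\rangle=0$. Lemma \ref{cone} and the bound $|l|\le l_3$ give
\[
|c_3|\le C(|c_1|+|c_2|)
\]
uniformly in $k$ and $t$. At $x=0$ we have $\tilde c=c+O(\mathfrak g|c|)$ and $\tilde V_2=O(\mathfrak g)$. Moreover the first two entries of $\mathcal L^{-1}-uq\mathcal L$ have equal real parts. So the ratio $|\tilde c_2|^2/(|\tilde c_1|^2+|\tilde c_2|^2)$ has $t$-derivative $O(\mathfrak g)$, uniformly in $k$. For each $k$ it tends to $0$, since $\alpha(k)=0$. Thus $c_1\neq0$ and $c_2/c_1$ is uniformly negligible, whatever the sign of $g_0$.
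\end{proof}

\section{A nonlinear steepest descent theorem}\label{sd}
We use two transformations.

First, let $\Delta(0)=1$ and $\Delta(-l)=1/\Delta(l)$. Put $\bm\Delta=\diag(\Delta(\hat l),\Delta(l))$ and $D(k)=\Delta(l)/\Delta(\hat l)$. If $\det\bm\Delta$ has no jump, then dividing $\mu$ by $\Delta$ changes $J$ into $\bm\Delta_-J\bm\Delta_+^{-1}$.

Second, let $P(k)$ be piecewise meromorphic and equal to $I$ outside a compact subset of the strip $|\im k|<\frac12$. Suppose $P(-k)=\sigma_1P(k)\sigma_1$, where $\sigma_1,\sigma_3$ are the Pauli matrices. Multiplying $\bm\mu$ and $\check{\bm\mu}$ on the right by $P^{-1}$ defines a new scalar function, with jump $P_-JP_+^{-1}$. We always extend $P$ by this symmetry.

For $0<\kappa<\frac12$ put
\[
\gamma_\pm=\frac{1\pm\kappa}{2\kappa(1\mp2\kappa)}.
\]

\begin{theorem}\label{small}
Let $\Sigma=-\Sigma$ consist of $\R$ and a bounded number of segments and circles in $|\im k|\le\kappa_*$. Let $\tilde\mu$ have jump $I+\ngl$ on $\Sigma$, and let $\tilde\mu(0)=1$. Suppose that $\tilde\mu$ is otherwise bounded and analytic, except as described in $(a)$ or $(b)$.

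$(a)$ On a symmetric union $\Gamma$ of at most two disjoint counterclockwise circles in the same strip, the outer boundary values of the two row vectors equal the inner ones times $I+W$. Here $|\partial_y^jW|\le C\eta\theta^j$ for $j\le2$, with $\theta\le1$ and $\eta\to0$. Then
\[
\tilde\mu(-1)=1+\sum_{n\ge1}I_n+\ngl,\qquad|\partial_y^jI_n|\le|\Gamma|\,\theta^j(C\eta)^n,
\]
where $I_n$ is given by \eqref{In} below. In particular
\[
I_1=\frac1{2\pi i}\oint_\Gamma(b_1W_{12}+b_2W_{22})\,dk,\qquad b_1=-\frac{3\dot l}{1+4k^2},
\]
where $b_2$ is analytic and $b_2(0)=b_1(0)=-3i$.

$(b)$ There is one pair of poles, at a fixed distance from $\Sigma$, satisfying \eqref{resid} with some $E>0$ in place of $E_j$. Then, uniformly in $E$ and with $\kappa=\kappa_j$,
\[
\tilde\mu(-1)=\frac{1+\gamma_-E}{1+\gamma_+E}+\ngl .
\]
\end{theorem}

\begin{proof}
Write $p=p_j$ and $\hat p=\hat p_j$. Since $\tilde\mu$ is bounded at infinity,
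\[
\tilde\mu(l)=C_0+\frac{\mathsf A}{l-\hat p}+\frac{\mathsf B}{l+p}+\frac l{2\pi i}\int\frac{(\tilde\mu_+-\tilde\mu_-)(s)}{s(s-l)}\,ds ,
\]
where in case $(a)$ we have $\mathsf A=\mathsf B=0$ and $C_0=1$. The contours have uniformly bounded Carleson constants and avoid $0$. So the boundary values of the integral operator are uniformly bounded in the norm $\|h(s)/s\|_{L^2}$, by \cite{Da}. In this norm, the part of the resulting integral equation that comes from $\Sigma$ is a negligible operator.

$(a)$ On $\pm l(\Gamma)$ we have $\tilde\mu_{\rm out}-\tilde\mu_{\rm in}=\mathcal W\tilde\mu_{\rm in}$, where
\begin{align*}
(\mathcal Wh)(l)&=W_{12}h(\hat l)+W_{22}h(l),\\
(\mathcal Wh)(-\hat l)&=\frac{l_3-\hat l}{l_3-l}W_{12}h(-l)+W_{22}h(-\hat l).
\end{align*}
Let $\mathcal Ch$ be the inner boundary value of $\frac1{2\pi i}\oint h(s)(\frac1{l-s}+\frac1s)ds$. The Neumann series gives the expansion with
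\begin{equation}\label{In}
I_n=\frac1{2\pi i}\oint_{\pm l(\Gamma)}\mathcal W(\mathcal C\mathcal W)^{n-1}1\,\frac{ds}{s(1+s)},
\end{equation}
and the bounds follow from the Cauchy--Schwarz inequality. By \eqref{ldot},
\[
b_1=\frac{\dot l}{l(l+1)}+\frac{\dot l}{\hat l(\hat l-1)}=-\frac{\dot l}{l\hat l},\qquad b_2=\frac{\dot l(k)}{l(l+1)}+\frac{\dot l(-k)}{\hat l(\hat l-1)}.
\]

$(b)$ At the points $p,-\hat p,-1$, the integral is a negligible multiple of $|C_0|+|\mathsf A|+|\mathsf B|$. Up to such terms, \eqref{resid} reads
\[
G\mathsf A-\frac{\mathsf B}{2p}=C_0,\qquad\frac{\mathsf A}{2\hat p}+G\mathsf B=C_0,\qquad G=\frac1E+\frac1{2\kappa}.
\]
This system is uniformly invertible, with determinant $d=G^2+1/(4p\hat p)$. Solving it gives, up to negligible multiples of $C_0$,
\[
\tilde\mu(0)=\frac{C_0}d\,(E^{-1}+\gamma_+)(E^{-1}+\gamma_-),\qquad\tilde\mu(-1)=\frac{C_0}d\,(E^{-1}+\gamma_-)^2 .
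\]
The coefficient of $C_0$ in $\tilde\mu(0)$ is bounded below, and the claim follows.
\end{proof}

To remove nonstationary parts of the jump, put
\[
F_\rho(s)=\frac1\pi\int_\R\rho(k)e^{2iks}dk .
\]
Let $\mathcal R$ be the rectangle $|\re k|<\frac34$, $|\im k|<\varrho$. Here $\varrho$ is a fixed number smaller than $\frac12\kappa_*$ and all $\frac12\kappa_j$.

\begin{lemma}\label{far}
Let $\rho$ be smooth and supported in $[-\frac12,\frac12]$, with $|\rho|\le1$ and $\int_0^\infty|F_\rho|=\ngl$. Then there is a uniformly bounded analytic function $h$ in the upper half-plane such that $h=\rho+\ngl$ on $\R$ and $h=\ngl$ on the upper half of $\partial\mathcal R$.
\end{lemma}

\begin{proof}
Take $h(k)=\int_{-\infty}^0F_\rho(s)e^{-2iks}ds$. It is bounded, and it is negligible on $\R\setminus[-\frac12,\frac12]$. The harmonic measure of this set is bounded below on $\partial\mathcal R$, so the two-constants theorem applies.
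\end{proof}

Let $L_\rho=\left(\begin{smallmatrix}1&0\\h&1\end{smallmatrix}\right)$ in the upper half of $\mathcal R$, and $L_\rho=I$ outside $\mathcal R$. If $\rho(-k)=\overline{\rho(k)}$, then $L_\rho$ turns a jump $V[\rho'+\rho]$ into $V[\rho']+\ngl$. It creates only negligible jumps on $\partial\mathcal R$.

\section{Long-time asymptotics}\label{asy}
The soliton profile $U_\kappa$, of speed $v=3/(1-4\kappa^2)$, is given in terms of a parameter $E>0$ by
\begin{equation}\label{sol}
X=-\frac{\log E}{2\kappa}+\log\frac{1+\gamma_+E}{1+\gamma_-E},\qquad U_\kappa(X)=\frac{2\kappa v^2E}{(1+\gamma_+E)(1+\gamma_-E)};
\end{equation}
see \cite{M}. The function $Q_\kappa=\partial_X(-\log E/2\kappa)$ equals $(1-U_\kappa/v)^{-1}$ and satisfies $Q_\kappa^3=U_\kappa-U_\kappa''+1$. Put
\begin{gather*}
\Pi_j(l)=\frac{(l-p_j)(l+\hat p_j)}{(l-\hat p_j)(l+p_j)},\qquad\Pi=\prod_{j=1}^N\Pi_j,\\
x_j=\frac1{2\kappa_j}\log\Big(C_j\prod_{i<j}\frac{\Pi_i(p_j)}{\Pi_i(\hat p_j)}\Big)-\sum_{i<j}\log\Pi_i(-1).
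\end{gather*}
The arguments of these logarithms are positive.

For $0\le x/t<3$, define $k_0\in(0,\frac12]$ by
\begin{equation}\label{k0}
\frac xt=\frac{3(1-4k_0^2)}{(1+4k_0^2)^2},
\end{equation}
so that $k_0\asymp\sqrt{3-x/t}$. With $\nu_0=\nu(k_0)$ and $l_0=l(k_0)$, set
\begin{align*}
\mathcal A={}&\sqrt{\frac{k_0(3+4k_0^2)(1+4k_0^2)\nu_0}{(1+k_0^2)(3-4k_0^2)}},\\
\Theta={}&\frac{48k_0^3t}{(1+4k_0^2)^2}-\nu_0\log\frac{576k_0^3(3-4k_0^2)t}{(1+4k_0^2)^2(3+4k_0^2)}+\frac\pi4+\arg\frac{\dot l(k_0)\Gamma(i\nu_0)}{r(k_0)\Pi(l_0)^2}\\
&+2\int_{-k_0}^{k_0}(\nu(s)-\nu_0)\,d_s\log\Big|\frac{l(s)-l_0}{l(s)+l_0}\Big|-2k_0\Xi_0,\\
\Xi_0={}&\log\Pi(-1)+3\int_{-k_0}^{k_0}\frac{(1+2s^2)\,\nu(s)}{(1+s^2)(1+4s^2)}\,ds .
\end{align*}
We read $\mathcal A\cos\Theta$ as $0$ when $r(k_0)=0$. Finally, let $\F_{x,t}$ be the operator on $L^2(0,\infty)$ with kernel $F(x+s+s',t)$, where
\[
F(x,t)=\frac1\pi\int_\R r(k)\frac{\Pi(l)}{\Pi(\hat l)}\exp\Big(2ikx-\frac{6ikt}{1+4k^2}\Big)dk .
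\]

\begin{theorem}\label{main}
Let $u$ be a smooth solution of \eqref{DP} satisfying \eqref{H}, and let $0<\sigma\le\frac1{20}$. The following formulas hold uniformly as $t\to\infty$.

$(a)$ For $0\le x\le3t-t^{1/3+\sigma}$,
\[
u(x,t)=\frac{3\mathcal A\cos\Theta}{(1+4k_0^2)\sqrt t}+O\Big(\frac{1+\nu_0}{k_0t}\Big).
\]
There is a constant $X_0$ such that, if also $x\ge X_0$, then $q=1+t^{-1/2}\mathcal A\cos\Theta$ up to the same error.

$(b)$ For $|x-3t|\le t^{1/3+\sigma}$,
\[
u(x,t)=9\,\partial_x^2\log\det(I+\F_{x,t})+O(t^{-1+4\sigma})=O(t^{-2/3+3\sigma}).
\]
If moreover $s=(x-3t)/(9t)^{1/3}$ is bounded below, then for every $\varepsilon>0$
\[
u(x,t)=\frac{9^{1/3}}{2t^{2/3}}\big(\Upsilon'(s)-\Upsilon(s)^2\big)+O(t^{-1+\varepsilon}).
\]
Here $\Upsilon''=s\Upsilon+2\Upsilon^3$ and $\Upsilon(s)/\Ai(s)\to-r(0)$ as $s\to+\infty$.

$(c)$ For $x\ge3t+t^{1/3+\sigma}$,
\[
u(x,t)=\sum_{j=1}^NU_{\kappa_j}(x-v_jt-x_j)+\ngl .
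\]

In particular, $\sup_{x\ge0}|u-\sum_jU_{\kappa_j}(x-v_jt-x_j)|=O(t^{-1/2})$. This is not $o(t^{-1/2})$ unless $r\equiv0$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
The last assertion follows from $(a)$--$(c)$, since $\nu_0\le C+C|\log k_0|$. To prove $(a)$--$(c)$, fix $y_0\ge y(0,t)$ in one of the overlapping regions
\[
\text{I: }y_0\le3t-\tfrac13t^{\frac13+\sigma},\qquad\text{II: }|y_0-3t|\le3t^{\frac13+\sigma},\qquad\text{III: }y_0\ge3t+\tfrac13t^{\frac13+\sigma}.
\]
In Steps 1--5 we construct a function $\Xi$, bounded uniformly together with two derivatives, such that
\begin{equation}\label{Xi}
y-x=\Xi(y)+\ngl,\qquad y_0\le y\le y_0+1 .
\end{equation}
Steps 6 and 7 recover $q$ and $u$. We will use
\[
\varphi'(k)=2\Big(\frac yt-\frac{3(1-4k^2)}{(1+4k^2)^2}\Big),\qquad\varphi''(k)=\frac{48k(3-4k^2)}{(1+4k^2)^3}.
\]
The symbol $\chi$ denotes an even smooth cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

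\medskip\noindent{\bf Step 1: Remove the poles.}
This step follows the scheme of \cite{GT}. Fix $c_0>0$ smaller than a quarter of each gap between $3,v_N,\dots,v_1$. Let $S=\{j:v_j>y_0/t+c_0\}$. In regions II and III, divide $\mu$ by $\Delta=\prod_{j\in S}\Pi_j$. In region I, divide by $\Delta=\Pi\delta$, with $\delta$ as in Step 4.

For $j\notin S$, this multiplies $E_j$ by $\Delta(p_j)/\Delta(\hat p_j)$. For $j\in S$, it moves the poles to $p_j$ and $-\hat p_j$, with residue conditions of the same form and coefficient $O(1/E_j)$. Unless $|v_j-y_0/t|\le c_0$, the coefficient is exponentially small. A triangular $P$ with a simple pole, supported in small disks around $\pm i\kappa_j$, then trades the poles for negligible jumps. At most one pair of poles remains, and only in region III.

\medskip\noindent{\bf Step 2: The soliton region.}
In region III the jump on $\R$ is $V[\rho]+\ngl$, with $\rho=rDe^{it\varphi}$. On the support of $r$ we have $t\varphi'\ge c(t^{1/3+\sigma}+tk^2)$. Repeated integration by parts shows that Lemma \ref{far} applies to $\rho$. We take $P=L_\rho$.

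If no pole remains, Theorem \ref{small}$(a)$ with $W=0$ gives \eqref{Xi} with constant $\Xi$. If the $j$th pair remains, Theorem \ref{small}$(b)$ gives
\begin{equation}\label{XiIII}
\Xi=\log\Delta(-1)+\log\frac{1+\gamma_-E}{1+\gamma_+E},\qquad E=E_j\frac{\Delta(p_j)}{\Delta(\hat p_j)}.
\end{equation}

\medskip\noindent{\bf Step 3: The transition region.}
In region II we have $\Delta=\Pi$. Let $R=t^{-1/3+\sigma}$ and $\Lambda=R\log t$. Split $\rho=rDe^{it\varphi}$ as $\rho_0+\rho_1$, with $\rho_0=\chi(k/R)\rho$.

On the support of $\rho_1$ we have $t\varphi'\ge ctk^2$, and each integration by parts gains a factor $t^{-3\sigma}$. So $F_{\rho_1}$ and its derivatives are $O((t+s)^{-n})$ for $s\ge0$ and all $n$.

Let $M$ be the solution with jump $V[\rho_0]$ from Theorem \ref{B}. Take $P=ML_{\rho_1}$ for $|k|<\varrho/2$ and $P=L_{\rho_1}$ elsewhere. Since $M$ is bounded by a power of $t$, all jumps become negligible except that on $\Gamma=\{|k|=\varrho/2\}$, where $W=M-I$. Theorem \ref{small}$(a)$ applies with $\eta=\theta=\Lambda$. By Theorem \ref{B}, we obtain \eqref{Xi} with
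\begin{equation}\label{XiII}
\Xi'(y)=3\,\partial_y^2\log\det(I+\F_{y,t})+O(\Lambda^3),
\end{equation}
and moreover
\begin{equation}\label{detb}
\partial_y^n\log\det(I+\F_{y,t})=O(\Lambda^n),\qquad n=2,3 .
\end{equation}
Here we replaced the kernel $F_{\rho_0}$ by $F_\rho=F(y+\cdot\,,t)$. By \eqref{dyson} and \eqref{norm}, this causes a negligible error.

Suppose now that $s=(y-3t)/(9t)^{1/3}$ is bounded below. With $z=(72t)^{1/3}k$ we have $t\varphi=sz+z^3/3+O(t^{-2/3}z^5)$. Hence, for $s'\ge0$,
\[
(9t)^{1/3}F_{\rho_0}\big((9t)^{1/3}s'\big)=r(0)\Ai(s+s')+O\big(t^{-1/3+C\sigma}(1+s')^{-2}\big),
\]
and likewise for the derivative. For $s'\le t^{3\sigma}$ this follows by estimating the integrand and removing the cutoff by integration by parts. For larger $s'$ both terms are negligible.

Let $\mathbf A_s$ have kernel $\Ai(s+s'+s'')$ on $L^2(0,\infty)$. We use the following facts from \cite{HM,TW}. The norm $\|\mathbf A_s\|$ is less than $1$. For $|\gamma|\le1$, put $\phi=\gamma\Ai(s+\cdot)$ and $\tilde\phi=(I-\gamma^2\mathbf A_s^2)^{-1}\phi$. Then $\Upsilon(s)=\tilde\phi(0)$ is the solution of Painlev\'e II asymptotic to $\gamma\Ai$, and $(\phi,\tilde\phi)=\int_s^\infty\Upsilon^2$.

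By \eqref{dyson}, these facts give $2\partial_s\log\det(I-\gamma\mathbf A_s)=\Upsilon+\int_s^\infty\Upsilon^2$. Taking $\gamma=-r(0)$ and using \eqref{dyson} once more, we conclude that
\begin{equation}\label{PII}
\partial_y^2\log\det(I+\F_{y,t})=\frac{\Upsilon'-\Upsilon^2}{2(9t)^{2/3}}+O(t^{-1+C\sigma}).
\end{equation}

\medskip\noindent{\bf Step 4: Conjugate and open lenses.}
In region I, define $k_0$ by \eqref{k0} with $y_0$ in place of $x$; it may exceed $\frac12$ by $O(1/t)$. Then $\tau=tk_0^3\ge ct^{3\sigma/2}$. Put $\epsilon=\sigma/20$ and $R=k_0t^{-\epsilon}$. We construct $P$ for $y=y_0$. For other $y$ we use $e^{-ik(y-y_0)\sigma_3}Pe^{ik(y-y_0)\sigma_3}$, keeping $k_0$ and $\Delta$ fixed.

Multiply the Fourier transform of $r$ by $\chi(t^{-\epsilon}\,\cdot)$, and add a negligible constant to restore the value at $0$. The result $r_a$ is entire, and each of its derivatives is uniformly bounded in $|\im k|\le t^{-\epsilon}$. On $\R$, the difference $r_a-r$ is negligible with all its derivatives.

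Put $r_a^*(k)=r_a(-k)$. For $|\im k|\le t^{-\epsilon}$ and $|k|\le1$, the function $(1-r_ar_a^*)/k^{2n_0}$ is analytic and bounded away from $0$. On $\R$ we have $(1-|r|^2)/(1-|r_a|^2)=1+\ngl$. In Steps 4 and 5 we define $\nu$ by $e^{-2\pi\nu}=1-r_ar_a^*$; this changes the final formulas negligibly. Let
\[
\delta(l)=\exp\Big(-i\int_{-k_0}^{k_0}\nu(s)\,d_s\log\frac{l(s)-l}{l(s)+l}\Big).
\]
Then $\delta(0)=1$ and $\delta(-l)=1/\delta(l)$, and a computation gives $\log\Delta(-1)=\Xi_0$. For $|k|\le1$ in the strip $|\im k|\le\kappa_*$,
\begin{equation}\label{delta}
\log\delta(l(k))=-i\int_{-k_0}^{k_0}\frac{\nu(s)\,ds}{s-k}+\text{a bounded analytic function}.
\end{equation}
So $\det\bm\Delta$ has no jump. Since $\nu(s)=-\frac{n_0}\pi\log|s|+O(1)$, we also get
\[
|\delta(l(k))|=|k|^{\mp n_0}t^{O(1)},\qquad\pm\im k>0 .
\]
As $1/a=O(k^{n_0})$, the function $\mu/\Delta$ is bounded near $k=0$. Replacing $r$ by $r_a$ changes its jump negligibly, because the off-diagonal entries are conjugated by unimodular factors.

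Define a lens matrix $L$ just above the real axis by
\[
L=\begin{pmatrix}1&0\\r_aDe^{it\varphi}&1\end{pmatrix}\ \text{ over }k_0<|k|<\tfrac34,\qquad
L=\begin{pmatrix}1&-\dfrac{r_a^*e^{-it\varphi}}{D(1-r_ar_a^*)}\\0&1\end{pmatrix}\ \text{ over }|k|<k_0 .
\]
Extend it below the axis by symmetry. Then $L_-^{-1}L_+$ is exactly the conjugated jump built from $r_a$.

Define $z(k)$ in the disk $|k-k_0|\le R$ by $z^2/2=t(\varphi(k)-\varphi(k_0))$ and $z'(k_0)>0$. Outside the two disks $|k\mp k_0|\le R$, we take $P=L$ in the lenses and $P=I$ elsewhere. The lenses are bounded by horizontal segments starting at the points of the circles where $\arg z=\pm\frac\pi4,\pm\frac{3\pi}4$. They are closed vertically at $\re k=\pm\frac34$.

By the bound on $\delta$, we have $|L|\le t^C$, also near $k=0$. On the horizontal sides the exponential in $L$ is at most $e^{-ctk_0R^2}=e^{-c\tau t^{-2\epsilon}}$. On the vertical sides $r_a$ is negligible. So all jumps outside the disks are negligible.

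\medskip\noindent{\bf Step 5: The critical points.}
In the disk $|k-k_0|\le R$ write $D=z^{-2i\nu(k)}D_0(k)$. Split the integral in \eqref{delta} at $k_0/2$, and subtract $\nu(k)$ from $\nu(s)$ on $[k_0/2,k_0]$. This shows that $D_0$ is analytic, with $(\log D_0)'=O(k_0^{-1}\log t)$. It is unimodular for real $k$, so $|D_0|=1+o(1)$ in the disk. Letting $k\downarrow k_0$ gives
\begin{align}
\arg D_0(k_0)={}&\nu_0\log\frac{12k_0^2(1+4k_0^2)\,t\varphi''(k_0)}{3+4k_0^2}+2\arg\Pi(l_0)\notag\\
&-2\int_{-k_0}^{k_0}(\nu(s)-\nu_0)\,d_s\log\Big|\frac{l(s)-l_0}{l(s)+l_0}\Big| .\label{D0}
\end{align}

In the disk, take $P=M^X(z)z^{-i\nu\sigma_3}$, where $M^X$ is the function of Theorem \ref{A} with the $k$-dependent parameters
\[
\mathsf r=r_aD_0e^{it\varphi(k_0)},\qquad\mathsf r^*=r_a^*D_0^{-1}e^{-it\varphi(k_0)},\qquad\nu=\nu(k).
\]
(Parametrices with a variable exponent appear in \cite{KKMST}.) This $P$ has exactly the conjugated jump built from $r_a$. It is bounded by $t^C$, since $\re\nu=O(\log t)$ and $\im\nu=O(|k-k_0|/k_0)$.

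On the circle we have $|z|\asymp\tau^{1/2}t^{-\epsilon}$ and $P=(I+W)L$, where
\[
W=\frac1z\begin{pmatrix}0&-i\beta\\i\beta^*&0\end{pmatrix}+\frac{m_2}{z^2}+O\Big(\frac{\log^Ct}{|z|^3}\Big).
\]
Here $m_2=O(\log^Ct)$ is diagonal, and $\beta,\beta^*=O(\sqrt{1+\nu_0})$. Put
\[
\omega=\sqrt{\frac{1+\nu_0}{tk_0}}.
\]
Theorem \ref{small}$(a)$ applies with $\eta=\omega/R$ and $\theta=k_0$. It gives \eqref{Xi} with
\[
\Xi=\Xi_0+\log\Big(1+\sum I_n\Big)=\Xi_0+O(\omega).
\]

We now compute $\Xi'(y_0)$ up to $O(\omega^2)$. All terms of third or higher order in $1/z$ contribute $O(t^\epsilon k_0R\eta^3)=O(\omega^2)$. The nonlinear part of the logarithm contributes $O(k_0\omega^2)$. The diagonal of $W$ does not depend on $y$. So it suffices to keep the first term of $W$ in $I_1$ and $I_2$.

With this $W$, the function $\mathcal W1$ has simple poles at the four centers. Its residues are $O(\omega)e^{\pm2ik_0(y-y_0)}$. By \eqref{In}, $I_2$ is a sum of terms of two kinds.
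\begin{itemize}
\item Products of two residues with coefficients $O(1/k_0)$. Their $y$-derivatives are $O(\omega^2)$.
\item Products of the residue at $\pm k_0$ with the regular part at $\mp k_0$. The exponentials cancel, leaving an affine function of $y$ with slope $O(\omega^2)$.
\end{itemize}
Hence $\partial_yI_2=O(\omega^2)$. The residue of $W_{12}$ at $k_0$ is $-i\beta/\sqrt{t\varphi''}$, and by symmetry the residue at $-k_0$ is $-i\bar\beta/\sqrt{t\varphi''}$. Since $\partial_yW_{12}=-2ikW_{12}$, the formula for $I_1$ gives
\begin{equation}\label{XiI}
\Xi'(y_0)=\frac{12k_0\re\big(\dot l(k_0)\beta(k_0)\big)}{(1+4k_0^2)\sqrt{t\varphi''(k_0)}}+O(\omega^2).
\end{equation}

If $y_0\le2t^{1/2}$, then $r_a$ is negligible in the disks, because $r$ is flat at $\pm\frac12$. Then $W$ is negligible too, and $\Xi_0$ is independent of $y_0$ up to a negligible error. Since $y-x$ is bounded, it follows that
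\begin{equation}\label{bdry}
\int_0^x(q-1)\,dx'=\ngl,\qquad0\le x\le t^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 6: Find $q$.}
Let $Y=\sup_ty(0,t)$. In the variables $(y,t)$ we have
\[
(1/q)_t=u_y,\qquad(\log q)_{yt}=q^2-\frac{1+u}q .
\]
These give a conservation law, known in the original variables from \cite{DHH}:
\[
\partial_t\big[(\log q)_y^2+(1-1/q)^2\big]=\partial_y\big[q^2+2(1+u)/q-2u\big].
\]
For large $t$ we have $g_0>-1$, and then $u>-1$ by the minimum principle. So the integral of the density over $y\ge Y$ grows at a rate at most $3+2u|_{y=Y}=3+2\frac d{dt}x(Y,t)$. Since $x(Y,t)$ is bounded by \eqref{Xi},
\[
\int_Y^\infty(\log q)_y^2\,dy\le Ct .
\]

Let $y_0\ge Y$ and $h=t^{-n}$. Since $x_y=1/q$, the difference quotient of $x$ over $[y_0,y_0+h]$ is $q(y_0)^{-1}(1+O(\sqrt{th}))$. By \eqref{Xi}, it also equals $1-\Xi'(y_0)+O(h)$. As $n$ is arbitrary,
\begin{equation}\label{q}
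1-\frac1{q(y_0)}=\Xi'(y_0)+\ngl,\qquad y_0\ge Y .
\end{equation}
Because $y-x$ is bounded, this covers $x\ge X_0$ for some constant $X_0$.

Near the boundary we use convexity. Write $m-1=3(q-1)+(q+2)(q-1)^2$, and note that
\[
\int_0^\infty e^{-x}(m-1)\,dx=g_0+g_1=\ngl .
\]
By \eqref{bdry} and an integration by parts, $\int_0^\infty e^{-x}(q-1)\,dx$ is negligible. Hence so is $\int_0^\infty e^{-x}(q+2)(q-1)^2dx$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{L1}
\int_0^{X_0}|m-1|\,dx=\ngl .
\end{equation}

\medskip\noindent{\bf Step 7: Replace $y$ by $x$ and find $u$.}
We have
\begin{equation}\label{conv}
u(x,t)=\frac12\int_0^\infty e^{-|x-x'|}\,(q^3-1)(x',t)\,dx'+\frac{g_0-g_1}2\,e^{-x}.
\end{equation}
By \eqref{q} and \eqref{L1}, only points with $x'\ge X_0$ and $|x-x'|\le t^\epsilon$ contribute more than a negligible amount.

In region III, equations \eqref{XiIII} and \eqref{q} say that $x-v_jt-x_j$ and $q$ equal $X$ and $Q_{\kappa_j}(X)$ from \eqref{sol}, up to negligible errors. If no pole remains, then $q=1+\ngl$. The profiles decay exponentially, so \eqref{conv} gives $(c)$.

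In region II, equations \eqref{XiII} and \eqref{q} give
\[
q^3-1=9\,\partial_y^2\log\det(I+\F_{y,t})+O(\Lambda^3).
\]
By \eqref{detb}, both the bounded shift from $y$ to $x$ and the convolution change this by $O(\Lambda^3)$. This proves the first formula in $(b)$. For the second, apply \eqref{PII} with $\sigma$ small in terms of $\varepsilon$. Beyond the resulting narrower window, $u$ is negligible by $(c)$, and so are $\Upsilon$ and $\Upsilon'$.

In region I, write the main term of \eqref{XiI} as $\re(\mathcal Be^{-it\varphi(k_0)})$. By \eqref{D0} and \eqref{beta},
\[
|\mathcal B|\le Ck_0\omega,\qquad|\partial_{k_0}\mathcal B|\le C\omega\log t .
\]
Also $dk_0/dy=O(1/(tk_0))$ and $\frac d{dy}\,t\varphi(k_0)=2k_0$. So shifting $y$ by $h$, with $|h|\le2t^\epsilon$, multiplies $\mathcal Be^{-it\varphi(k_0)}$ by $e^{-2ik_0h}$, up to an error $O((1+h^2)\omega^2)$.

Since $y=x+\Xi_0+O(\omega)$, passing from $y$ to $x$ adds $-2k_0\Xi_0$ to the phase, at a cost $O(\omega^2)$. Now use $|\dot l|^2=(3+4k^2)/(3+3k^2)$, together with \eqref{D0}, \eqref{beta} and \eqref{q}. This gives
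\[
q-1=t^{-1/2}\mathcal A\cos\Theta+O(\omega^2),\qquad x\ge X_0 .
\]
The same shift estimate shows that \eqref{conv} multiplies the main term by $3/(1+4k_0^2)$. For $x\le t^{1/2}$ the main term is negligible, so the endpoint of the integral plays no role. This proves $(a)$ and completes the proof. \qed

\begin{remark}
Our $k$ is the variable $\tilde k$ of \cite{BLS}, and the reflection coefficients are normalized differently. The amplitude $\mathcal A$ and the time-dependent part of $\Theta$ have the form found there. When $n_0=0$, the error in $(a)$ is $O((3-x/t)^{-1/2}t^{-1})$. In \cite{BLS} it is $O((3-x/t)^{-(1+3\alpha)/4}t^{-(1+\alpha)/2})$, for $\frac13\le\alpha<1$. The case $n_0=1$ is excluded there; it leads to the Hastings--McLeod solution in $(b)$.
\end{remark}

\appendix
\section{The solution near a critical point}
This is the parabolic cylinder model of \cite{I,DIZ}, with the dependence on the parameters made explicit. Let $1-\mathsf r\mathsf r^*=e^{-2\pi\nu}$, where $|\mathsf r|,|\mathsf r^*|\le2$ and $|\im\nu|\le\frac12$. Put
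\[
\beta=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\,\mathsf r^*e^{\pi\nu/2}\Gamma(1+i\nu),\qquad\beta^*=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,\mathsf re^{\pi\nu/2}\Gamma(1-i\nu).
\]
Then $\beta\beta^*=\nu$. If $\mathsf r^*=\bar{\mathsf r}$ and $\nu$ is real, then $\beta^*=\bar\beta$ and
\begin{equation}\label{beta}
\beta=\sqrt\nu\,e^{i(\pi/4+\arg\Gamma(i\nu)-\arg\mathsf r)} .
\end{equation}

Let $Z=z^{-2i\nu}e^{iz^2/2}$. Let $L^X$ be the unipotent matrix whose only nonzero off-diagonal entry is
\begin{align*}
L^X_{21}&=\mathsf rZ&&(0<\arg z<\tfrac\pi4),&L^X_{12}&=-\mathsf r^*e^{2\pi\nu}Z^{-1}&&(\tfrac{3\pi}4<\arg z<\pi),\\
L^X_{12}&=\mathsf r^*Z^{-1}&&(-\tfrac\pi4<\arg z<0),&L^X_{21}&=-\mathsf re^{2\pi\nu}Z&&(-\pi<\arg z<-\tfrac{3\pi}4),
\end{align*}
with $L^X=I$ in the two remaining sectors.

\begin{theorem}\label{A}
There is a matrix $M^X(z)$ of determinant $1$, analytic off $\R$ and holomorphic in the parameters, such that
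\[
M^X_+=M^X_-\begin{pmatrix}1-\mathsf r\mathsf r^*&-\mathsf r^*e^{-iz^2/2}\\\mathsf re^{iz^2/2}&1\end{pmatrix},\qquad|M^X|\le e^{C(1+|\nu|)}(1+|z|)^C .
\]
For $|z|\ge C(1+|\nu|)$,
\[
M^Xz^{-i\nu\sigma_3}(L^X)^{-1}=I+\frac1z\begin{pmatrix}0&-i\beta\\i\beta^*&0\end{pmatrix}+\frac{m_2}{z^2}+O\Big(\frac{(1+|\nu|)^C}{|z|^3}\Big),
\]
where $m_2=O((1+|\nu|)^C)$ is diagonal. If $\mathsf r=\mathsf r^*=\nu=0$, then $M^X=I$.
\end{theorem}

\begin{proof}
The classical solution is $M^X=\Psi e^{iz^2\sigma_3/4}$, where
\[
\Psi'=\begin{pmatrix}-iz/2&\beta\\\beta^*&iz/2\end{pmatrix}\Psi .
\]
In terms of the parabolic cylinder functions $D_a$, the diagonal of $\Psi$ is
\begin{align*}
&\big(e^{-3\pi\nu/4}D_{i\nu}(e^{-3\pi i/4}z),\ e^{\pi\nu/4}D_{-i\nu}(e^{-\pi i/4}z)\big),&&\im z>0,\\
&\big(e^{\pi\nu/4}D_{i\nu}(e^{\pi i/4}z),\ e^{-3\pi\nu/4}D_{-i\nu}(e^{3\pi i/4}z)\big),&&\im z<0 .
\end{align*}
The off-diagonal entries are multiples of $\beta^*D_{i\nu-1}$ and $\beta D_{-i\nu-1}$. The jump relation extends to complex parameters by analyticity.

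After multiplication by $(L^X)^{-1}$, each column involves $D_a(\zeta)$ only with $\re\zeta\ge0$. For such $\zeta$ and $|\zeta|\ge C(1+|a|)$, the remainder in the asymptotic series is at most a constant times the first omitted term \cite[\S\S12.9(ii), 13.7(ii)]{DLMF}. The series proceeds in powers of $\zeta^{-2}$, which gives the stated form. The global bound follows from
\[
e^{\zeta^2/4}D_a(\zeta)=\frac1{\Gamma(-a)}\int_0^\infty s^{-a-1}e^{-\zeta s-s^2/2}ds,\qquad\re a<0,
\]
together with the recurrence in $a$ and Stirling's formula.
\end{proof}

\section{The solution near the edge of the spectrum}
Let $\rho,\rho_0,R,\Lambda$ be as in Step 3. Write $F=F_{\rho_0}$, which is real, and let $\F$ have kernel $F(s+s')$ on $L^2(0,\infty)$. We use Dyson's formula \cite{Dy} for a Schwartz kernel $F$ that depends on $y$ by translation:
\begin{equation}\label{dyson}
2\partial_y\log\det(I+\F)=-F(0)+\big(F,(I+\F)^{-1}F\big).
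\end{equation}

\begin{theorem}\label{B}
There is a matrix $M(k)=\sigma_1M(-k)\sigma_1$, analytic off $[-2R,2R]$ and tending to $I$ at infinity, with $M_+=M_-V[\rho_0]$. It satisfies $\det M=1$, $|M|\le t^C$, and
\begin{equation}\label{Mb}
|\partial_y^n(M-I)|\le C\Lambda^{n+1}/|k|,\qquad|k|\ge2\Lambda,\quad n=0,1,2 .
\end{equation}
If $M=I+M_1/k+\cdots$, then $(M_1)_{12}+(M_1)_{22}=i\partial_y\log\det(I+\F)$.
\end{theorem}

\begin{proof}
The norm of the Hankel operator $\F$ is at most $\|\rho_0+c\|_\infty$ for every constant $c$. If $n_0=0$, take $c=0$. If $n_0=1$, then $\re\rho_0\le-\frac12$ for $|k|\le c_1/t$, while $|\rho_0|\le1-c_2t^{-2}$ elsewhere. We then take $c=\frac12c_2t^{-2}$. In both cases
\begin{equation}\label{norm}
\|\F\|\le1-c_3t^{-2}.
\end{equation}
The same argument applies with $\rho$ in place of $\rho_0$.

Solve the Marchenko equations $(I\pm\F)B_\pm=\mp F$. Since $|F(s)|\le t^C(1+s)^{-3}$, we have $\|B_\pm\|_{L^1}\le t^C$. For $\im k\ge0$ define
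\[
M_{22}\pm M_{12}=1+\int_0^\infty B_\pm(s)e^{2iks}ds ,
\]
and for real $k$ put
\[
M_{11}=\bar M_{22}+\rho_0M_{12},\qquad M_{21}=\bar M_{12}+\rho_0M_{22}.
\]
The Marchenko equations say precisely that this first column extends analytically to the upper half-plane. Extend $M$ to the lower half-plane by symmetry. Then $M$ has the required jump and is bounded by $t^C$, and $\det M=1$ by Liouville's theorem. The formula for $M_1$ follows from \eqref{dyson}, whose right side is $B_+(0)$.

To prove \eqref{Mb} we use the nonlinear Plancherel identity, as in \cite{TT}. Replace $\rho_0$ by $\varsigma\rho_0$ with $0\le\varsigma<1$. The estimates below are uniform in $\varsigma$, and $M$ is continuous in $\varsigma\in[0,1]$. On the upper side of $\R$,
\[
|M_{22}|^2-|M_{12}|^2=1,\qquad|M_{11}|^2-|M_{21}|^2=1-|\varsigma\rho_0|^2>0 .
\]
By homotopy from $\varsigma=0$, the functions $M_{11}$ and $M_{22}$ have no zeros in the upper half-plane. By the maximum principle, $|M_{12}|\le|M_{22}|$ and $|M_{21}|\le|M_{11}|$ there.

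Since $M_{11}M_{22}=1+M_{12}M_{21}=1+O(k^{-2})$, we have $\int_\R\log|M_{11}M_{22}|\,dk=0$. On $\R$ we also have $\log|M_{22}|\ge0$ and $\log|M_{11}|\ge\frac12\log(1-|\rho_0|^2)$. Therefore
\[
\int_\R\big(\log|M_{22}|+\log^+|M_{11}|\big)dk\le-\int_\R\log(1-|\rho_0|^2)\,dk\le C\Lambda .
\]
By Poisson's formula and symmetry, the integral of $\log^+\max_{i,j}|M_{ij}|$ along every horizontal line is at most $C\Lambda$. This function is subharmonic off $[-2R,2R]$. Averaging over disks of radius $\Lambda$ gives $|M|\le C$ for $|k|\ge2\Lambda$. Schwarz's lemma then gives \eqref{Mb} for $n=0$.

Finally, the jump of $Me^{-iky\sigma_3}$ does not depend on $y$. By Liouville's theorem,
\[
M_y=-ik[\sigma_3,M]+i[\sigma_3,M_1]M .
\]
Differentiating, we obtain inductively $|\partial_y^nM|\le C\Lambda^n$ on $|k|=2\Lambda$. Another application of Schwarz's lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}
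\bibitem{BIS} A. Boutet de Monvel, A. Its, D. Shepelsky, Painlev\'e-type asymptotics for the Camassa--Holm equation, SIAM J. Math. Anal. 42 (2010), 1854--1873.
\bibitem{BLS} A. Boutet de Monvel, J. Lenells, D. Shepelsky, Long-time asymptotics for the Degasperis--Procesi equation on the half-line, Ann. Inst. Fourier 69 (2019), 171--230.
\bibitem{BS09} A. Boutet de Monvel, D. Shepelsky, Long time asymptotics of the Camassa--Holm equation on the half-line, Ann. Inst. Fourier 59 (2009), 3015--3056.
\bibitem{BS} A. Boutet de Monvel, D. Shepelsky, A Riemann--Hilbert approach for the Degasperis--Procesi equation, Nonlinearity 26 (2013), 2081--2107.
\bibitem{CL} E. Coddington, N. Levinson, Theory of Ordinary Differential Equations, McGraw-Hill, 1955.
\bibitem{CIL} A. Constantin, R. Ivanov, J. Lenells, Inverse scattering transform for the Degasperis--Procesi equation, Nonlinearity 23 (2010), 2559--2575.
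\bibitem{Da} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 157--189.
\bibitem{DHH} A. Degasperis, D. Holm, A. Hone, A new integrable equation with peakon solutions, Theoret. Math. Phys. 133 (2002), 1463--1474.
\bibitem{DP} A. Degasperis, M. Procesi, Asymptotic integrability, in Symmetry and Perturbation Theory, World Scientific, 1999, 23--37.
\bibitem{DIZ} P. Deift, A. Its, X. Zhou, Long-time asymptotics for integrable nonlinear wave equations, in Important Developments in Soliton Theory, Springer, 1993, 181--204.
\bibitem{DVZ} P. Deift, S. Venakides, X. Zhou, The collisionless shock region for the long-time behavior of solutions of the KdV equation, Comm. Pure Appl. Math. 47 (1994), 199--206.
\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems, Ann. of Math. 137 (1993), 295--368.
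\bibitem{Dy} F. Dyson, Fredholm determinants and inverse scattering problems, Comm. Math. Phys. 47 (1976), 171--183.
\bibitem{F} A. Fokas, Integrable nonlinear evolution equations on the half-line, Comm. Math. Phys. 230 (2002), 1--39.
\bibitem{GT} K. Grunert, G. Teschl, Long-time asymptotics for the Korteweg--de Vries equation via nonlinear steepest descent, Math. Phys. Anal. Geom. 12 (2009), 287--324.
\bibitem{HM} S. Hastings, J. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, Arch. Rational Mech. Anal. 73 (1980), 31--51.
\bibitem{I} A. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, Soviet Math. Dokl. 24 (1981), 452--456.
\bibitem{KKMST} N. Kitanine, K. Kozlowski, J. M. Maillet, N. Slavnov, V. Terras, Riemann--Hilbert approach to a generalised sine kernel and applications, Comm. Math. Phys. 291 (2009), 691--761.
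\bibitem{L} J. Lenells, The Degasperis--Procesi equation on the half-line, Nonlinear Anal. 76 (2013), 122--139.
\bibitem{LS} H. Lundmark, J. Szmigielski, Degasperis--Procesi peakons and the discrete cubic string, Int. Math. Res. Pap. (2005), 53--116.
\bibitem{M} Y. Matsuno, Multisoliton solutions of the Degasperis--Procesi equation and their peakon limit, Inverse Problems 21 (2005), 1553--1570.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapters 12 and 13.
\bibitem{TT} T. Tao, C. Thiele, Nonlinear Fourier analysis, arXiv:1201.5129.
\bibitem{TW} C. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994), 151--174.
\bibitem{WZF} Z. Wang, X. Zhou, E. Fan, The Cauchy problem for the Degasperis--Procesi equation: Painlev\'e asymptotics in transition zones, arXiv:2409.01505.
\bibitem{XYZ} T. Xu, Y. Yang, L. Zhang, Transient asymptotics of the modified Camassa--Holm equation, arXiv:2308.06950.
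\bibitem{ZWF} X. Zhou, Z. Wang, E. Fan, Soliton resolution and asymptotic stability of $N$-solitons to the Degasperis--Procesi equation on the line, arXiv:2212.01765.
\end{thebibliography}

\end{document}
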